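\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tn}{T_{(n)}}
\newcommand{\law}{\xrightarrow{d}}
\newcommand{\inprob}{\xrightarrow{p}}
\newcommand{\PL}{\mathrm{PL}_n}

\begin{document}
\title{The exact order of the difference between maximum likelihood and Grenander type estimators in the shape constrained Cox model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lopuha\"a and Nane showed that the maximum likelihood estimator and the Grenander type estimator of a monotone baseline hazard in the Cox model have the same Chernoff limit at a fixed point and differ by $o_p(n^{-1/3})$.
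We prove that the two estimators are ordered in every sample, that their difference is of exact order $n^{-2/3}$, and we find its limit distribution.
The Chernoff limit holds under differentiability of the hazard at the point alone, for every censoring distribution without an atom there. At an atom the estimators are not equivalent.
We also treat the maximum likelihood estimator of a nonincreasing baseline density, which was left open. It exists and is unique with probability tending to one, has a Chernoff limit, and admits a corresponding second order result.
All of this extends to joint maximization over the baseline and the regression coefficients.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Maximum likelihood estimation under monotonicity began with Grenander~\cite{gren} for densities and with Marshall and Proschan~\cite{mp} for hazards.
Prakasa Rao~\cite{pr69,pr70} found the cube root limit laws, and Groeneboom~\cite{groe} reduced their derivation to the study of the location of an extremum.
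With censored data there are two natural estimators: the nonparametric maximum likelihood estimator (NPMLE), and the Grenander type estimator, obtained by differentiating the convex minorant or concave majorant of an unconstrained cumulative estimator.
Without covariates, their first order theory is due to Huang and Zhang~\cite{hz} and Huang and Wellner~\cite{hw}.

In the Cox model~\cite{cox}, after a consistency result of Chung and Chang~\cite{cc}, the pointwise theory was developed by Lopuha\"a and Nane~\cite{ln}.
They proved that the NPMLE $\hat\lambda_n$ and the Grenander type estimator $\tilde\lambda_n$ of a monotone baseline hazard have a common Chernoff limit, with
\begin{equation}
\label{eq:old}
\hat\lambda_n(x_0)-\tilde\lambda_n(x_0)=o_p(n^{-1/3}).
\end{equation}
For a nonincreasing baseline density they treated the Grenander type estimator and postponed the NPMLE.
The regression coefficients were estimated by partial likelihood throughout.
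Later work concerns likelihood ratio tests~\cite{nane}, smoothed estimators~\cite{lm-smooth} and $L_p$-errors~\cite{dm}; joint maximization has been considered computationally~\cite{hj}.
Isotonic failure rate estimators with general weights go back to Barlow and van Zwet~\cite{bvz}, and general limit theorems that allow a transformation of the time axis are given in~\cite{wc,cjn}.
These limit theorems work at the scale of the estimation error, where the two estimators cannot be distinguished.
As far as we know, the true order in~\eqref{eq:old} has not been determined even without covariates, and no limit theory is available for the NPMLE of a nonincreasing baseline density or for the joint maximizer.

The present paper addresses these three questions.
We show that the difference in~\eqref{eq:old} has a fixed sign, and that $n^{2/3}$ times this difference converges to a multiple of the mean height of an excursion of Brownian motion with parabolic drift above its convex minorant.
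For the density, the likelihood is not concave.
We use the fact that a density with hazard $\lambda$ is nonincreasing precisely when $x+1/\lambda(x)$ is nondecreasing.
This puts all six estimators in one form, in which the NPMLE and the Grenander type estimator differ only through a weight function.
For the density NPMLE, this form is a counterpart of the self-induced characterizations in~\cite{hz,hw}.
The rate $n^{-2/3}$ comes from the gap between a cumulative estimator and its convex minorant.
That gap has been studied in other models in~\cite{wang,dt,kl,lm-gap}, and the scale factor $g$ below is the one found there.

Section~\ref{sec:def} defines and characterizes the estimators, and Section~\ref{sec:main} states the results.
Global bounds are obtained in Section~\ref{sec:cons} and the local analysis is carried out in Section~\ref{sec:local}.
Section~\ref{sec:limit} completes the proofs.
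Two preparatory lemmas are proved in the appendix.

\section{Definitions and assumptions}
\label{sec:def}

We observe $n$ independent copies of $(T,\Delta,Z)$, with empirical measure $\PP_n$, where $T=\min(X,C)$, $\Delta=1\{X\le C\}$ and $Z\in\R^p$.
Given $Z$, the event time $X$ and the censoring time $C\in(0,\infty]$ are independent, and $X$ is absolutely continuous with hazard $\lambda_0(x)\e^{\beta_0'Z}$.
No smoothness is required of the conditional law of $C$.
Write $\Lambda_0(x)=\int_0^x\lambda_0(u)\dd u$, $S_0=\e^{-\Lambda_0}$ and $f_0=\lambda_0S_0$, and associate $\Lambda$, $S$ and $f$ with any other hazard $\lambda$ in the same way.
Let $\tau$ be the right end point of the support of $T$.
Let $\Tn$ be the largest follow-up time and $X_{(1)}<\dots<X_{(m)}$ the observed event times.

We treat three cases together, using two constants $\sigma$ and $\iota$:
\[
\begin{array}{llll}
\text{(I)} & \lambda_0\text{ is nondecreasing,} & \sigma=1, & \iota=0;\\
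\text{(D)} & \lambda_0\text{ is nonincreasing,} & \sigma=-1, & \iota=0;\\
\text{(F)} & f_0\text{ is nonincreasing,} & \sigma=-1, & \iota=1.
\end{array}
\]
The basic assumptions are the following, where $\hat\beta_n$ is any estimator of $\beta_0$.
\begin{description}
\item[(A1)] $\tau<\infty$ and $0<\Lambda_0(\tau)<\infty$.
\item[(A2)] $\E[|Z|^2\e^{2\beta'Z}]$ is bounded for $\beta$ in a neighborhood of $\beta_0$.
\item[(A3)] $\hat\beta_n-\beta_0=o_p(n^{-1/3})$.
\end{description}
They hold in the setting of the limit theorems in~\cite{ln}. Define
\[
\Phi(x)=\E[1\{T\ge x\}\e^{\beta_0'Z}],\qquad
\Phi_n(\beta,x)=\PP_n[1\{T\ge x\}\e^{\beta'Z}],\qquad
\Phi_n(x)=\Phi_n(\hat\beta_n,x).
\]
Let $D^{(1)}$ and $D^{(2)}$ be defined as $\Phi$, with an extra factor $Z$ and $ZZ'$ respectively, and put
\[
\Sigma=\int_0^\tau\big(D^{(2)}-D^{(1)}D^{(1)\prime}/\Phi\big)\dd\Lambda_0 .
\]
Let $V_n$ be the measure with mass $1/n$ at each observed event time.
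The partial likelihood estimator $\bar\beta_n$ maximizes $\PL(\beta)=\beta'\PP_n[\Delta Z]-\int_{[0,\Tn]}\log\Phi_n(\beta,\cdot)\dd V_n$.
It satisfies (A3) when $\Sigma$ is positive definite, see Lemma~\ref{lem:basic}(iv).

For $a<b$, the symbol $\int_a^b=-\int_b^a$ denotes integration over $[a,b)$ in case (I), and over $(a,b]$ in cases (D) and (F).
The Breslow estimator and the loglikelihood are then
\begin{gather}
\Lambda_n(x)=\int_0^x\frac{\mathrm{d}V_n}{\Phi_n},\qquad 0\le x\le\Tn,\nonumber\\
\ell_n(\beta,\lambda)=\beta'\PP_n[\Delta Z]+\int_0^{\Tn}\log\lambda\dd V_n-\int_0^{\Tn}\Phi_n(\beta,x)\lambda(x)\dd x.
\label{eq:lik}
\end{gather}
In case (I) this omits the term $\log\lambda(\Tn)$, which can be made arbitrarily large; this is the usual convention~\cite{mp,ln}.
A hazard is \emph{admissible} if it satisfies the shape constraint up to $\Tn$ and $\Lambda(\Tn)<\infty$.
We take it right continuous in case (I) and left continuous otherwise.
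The NPMLE at $\beta$ maximizes $\ell_n(\beta,\cdot)$ over admissible hazards, and $\hat\lambda_n$ denotes the NPMLE at~$\hat\beta_n$.

\subsection{Monotone baseline hazard}

By Lemmas 1 and 2 in~\cite{ln}, $\hat\lambda_n$ is the slope of the greatest convex minorant in case (I), and of the least concave majorant in case (D), of the diagram
\begin{equation}
\label{eq:csd}
\Big(\int_0^x\Phi_n(u)\dd u,\ \int_0^x\mathrm{d}V_n\Big),\qquad 0\le x\le \Tn .
\end{equation}
Ties among censored times do not affect this characterization.
The Grenander type estimator $\tilde\lambda_n$ is the slope of the corresponding minorant or majorant of $\Lambda_n$ on $[0,\Tn]$.

\subsection{Decreasing baseline density}

In case (F), the Grenander type estimator $\tilde f_n$ is the left slope of the least concave majorant $1-\tilde S_n$ of $1-\e^{-\Lambda_n}$ on $[0,\Tn]$, and we write $\tilde\lambda_n=\tilde f_n/\tilde S_n$.
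The NPMLE of $f_0$ is $\hat f_n=\hat\lambda_n\hat S_n$.
The mass $\hat S_n(\Tn)$ is left unassigned, so that sub-densities are allowed.

\begin{lemma}
\label{lem:dens}
Consider case (F), with $m\ge1$.
\begin{enumerate}[(i)]
\item A density $f$ is nonincreasing if and only if $\theta(x)=x+1/\lambda(x)$ is nondecreasing.
\item If $n\Phi_n(\beta,X_{(m)})>1$ for all $\beta$ in a compact set $B$, then $\ell_n$ attains its maximum over $\beta\in B$ and admissible $\lambda$.
If $n\Phi_n(\beta,X_{(m)})<1$, then $\ell_n(\beta,\cdot)$ is unbounded.
\item For every NPMLE $\hat\lambda_n$, the function $\theta$ is a step function with jumps only at event times. It is finite exactly on $(0,X_{(m)}]$.
The function $R(x)=\int_0^x(\Phi_n/\hat S_n)\dd(\hat\Lambda_n-\Lambda_n)$ is nonnegative, and vanishes at the jumps of $\theta$ and at $\Tn$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\theta=\infty$ exactly where $f=0$. Elsewhere $\theta=x+S/f$, so $\mathrm{d}\theta=S\dd(1/f)$. This proves~(i).

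Fix the values $\theta_j=\theta(X_{(j)})$.
Then~\eqref{eq:lik} is uniquely maximized by making $\theta$ as large as possible, that is, $\theta=\theta_j$ on $(X_{(j-1)},X_{(j)}]$, where $X_{(0)}=0$, and $\theta=\infty$ after $X_{(m)}$.
It remains to maximize $\beta'\PP_n[\Delta Z]+\sum_j\psi_j(\theta_j)$ subject to $\theta_1\le\dots\le\theta_m$ and $\theta_j>X_{(j)}$, where
\[
\psi_j(\theta)=-\frac1n\log(\theta-X_{(j)})-\int_{X_{(j-1)}}^{X_{(j)}}\frac{\Phi_n(\beta,x)}{\theta-x}\dd x .
\]
Uniformly for $\beta$ in compact sets, $\psi_j(\theta)\to-\infty$ as $\theta\to\infty$, and
\[
\psi_j(\theta)=\big(\Phi_n(\beta,X_{(j)})-1/n\big)\log(\theta-X_{(j)})+O(1)\qquad\text{as }\theta\downarrow X_{(j)} .
\]
Since $\Phi_n(\beta,\cdot)$ is nonincreasing, the first part of (ii) follows by compactness.
For the second part take $\theta_j=X_{(m)}$ for $j<m$ and let $\theta_m\downarrow X_{(m)}$.

Let $(a,b]$ be a maximal interval on which the optimal $\theta$ is finite and constant. Then $\hat f_n$ is a positive constant on it.
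The derivative of $\ell_n$ with respect to a shift of $\theta$ on a subinterval $J$ equals
\[
\int_J\big(\hat\lambda_n^2\Phi_n\dd x-\hat\lambda_n\dd V_n\big)=\hat f_n(b)\int_J\mathrm{d}R .
\]
For any $x\in[a,b]$ we may slightly lower $\theta$ on $(a,x]$ or raise it on $(x,b]$.
Hence $R(x)\ge\max\{R(a),R(b)\}$, which also forces $R(a)=R(b)$.
As $R(0)=0$ and $R$ is constant after $X_{(m)}$, we obtain~(iii).
\end{proof}

\subsection{A common characterization}

For $y\ge0$ consider the curve through $(x,y)$ given by
\[
h_{x,y}(u)=\frac{y}{1-\iota y(u-x)},
\]
with value $\infty$ where the denominator is not positive.
It is a constant hazard if $\iota=0$, and the hazard of a constant density if $\iota=1$.
Any two such curves are pointwise ordered.
By Lemma~\ref{lem:dens}(i), in all three cases the shape constraint reads
\begin{equation}
\label{eq:shape}
\sigma\big(\lambda(u)-h_{x,\lambda(x)}(u)\big)(u-x)\ge0\qquad\text{for all }u,x.
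\end{equation}
Introduce the weights
\[
\hat w_n=\Phi_n/\hat S_n^{\,\iota},\qquad \tilde w_n=1,\qquad w=\Phi/S_0^{\,\iota}.
\]
From now on, a star stands for either a hat or a tilde.

\begin{lemma}
\label{lem:char}
There is a finite set of \emph{knots}, consisting of $0$, $\Tn$ and some event times, such that $\lambda_n^*$ coincides with a single curve $h_{x,y}$ between any two consecutive knots, and
\begin{equation}
\label{eq:R}
R_n^*(x):=\sigma\int_0^xw_n^*\dd(\Lambda_n-\Lambda_n^*)\ge0,\qquad 0\le x\le\Tn,
\end{equation}
with equality at the knots.
\end{lemma}

\begin{proof}
For $\hat\lambda_n$ this restates the construction from~\eqref{eq:csd}, or Lemma~\ref{lem:dens}(iii).
For $\tilde\lambda_n$ it restates the definition. In case (F), note that $\tilde S_n\le\e^{-\Lambda_n}$ is equivalent to $\tilde\Lambda_n\ge\Lambda_n$.
\end{proof}

\section{Main results}
\label{sec:main}

The first result holds for every sample and every value of $\hat\beta_n$, whether or not the model is correct.

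\begin{theorem}
\label{thm:order}
At every point of $(0,\Tn)$ other than an event time, $\tilde\lambda_n\le\hat\lambda_n$ in case (I), and $\hat\lambda_n\le\tilde\lambda_n$ in case (D).
\end{theorem}

To describe the limits, let $\XX(t)=\mathbb{W}(t)+t^2$, where $\mathbb{W}$ is standard two-sided Brownian motion with $\mathbb{W}(0)=0$.
Let $\underline\XX$ be its greatest convex minorant, and $t_-<0<t_+$ the points nearest to zero at which $\XX=\underline\XX$. Put
\[
\mathbb{C}=\tfrac12\underline\XX'(0),\qquad
\mathbb{A}=\frac1{t_+-t_-}\int_{t_-}^{t_+}(\XX-\underline\XX)(t)\dd t,\qquad
\mu=-\E\,\underline\XX(0).
\]
By the switching relation~\cite{groe}, $\mathbb{C}$ has the Chernoff distribution, the law of the minimizer of $\XX$.
Moreover $\mathbb{A}>0$ almost surely and $0<\mu<\infty$.
Where the derivatives exist, define
\[
\gamma=\sigma(\lambda_0'-\iota\lambda_0^2),\qquad
\alpha=\Big(\frac{4\lambda_0\gamma}{\Phi}\Big)^{1/3},\qquad
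g=\Big(\frac{2\lambda_0^2}{\gamma\Phi^2}\Big)^{1/3},\qquad
\kappa=\frac{w'}{w}=\frac{\Phi'}{\Phi}+\iota\lambda_0 .
\]
Thus $\gamma=|\lambda_0'|$ in cases (I) and (D), and $\gamma=|f_0'|/S_0$ in case (F). Our local condition is
\begin{description}
\item[(B)] $x_0\in(0,\tau)$, $\lambda_0$ is differentiable at $x_0$, $\lambda_0(x_0)>0$ and $\gamma(x_0)>0$.
\end{description}

\begin{theorem}
\label{thm:haz}
Consider case (I) or (D), and assume (A1)--(A3) and (B).
\begin{enumerate}[(i)]
\item If $\PP(C=x_0)=0$, then
\[
n^{1/3}\big(\hat\lambda_n(x_0)-\lambda_0(x_0)\big)\law\sigma\alpha(x_0)\mathbb{C}
\qquad\text{and}\qquad
n^{1/3}\big(\hat\lambda_n(x_0)-\tilde\lambda_n(x_0)\big)\inprob0 .
\]
If $\PP(C=x_0)>0$, the second sequence converges in distribution to an almost surely nonzero limit.
\item If $\Phi$ is differentiable at $x_0$, then $\Phi'(x_0)<0$ and, jointly with (i),
\[
n^{2/3}\big(\hat\lambda_n(x_0)-\tilde\lambda_n(x_0)\big)\law
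\sigma\,\frac{|\Phi'(x_0)|}{\Phi(x_0)}
\left(\frac{2\lambda_0(x_0)^2}{|\lambda_0'(x_0)|\,\Phi(x_0)^2}\right)^{1/3}\mathbb{A}.
\]
\end{enumerate}
\end{theorem}

The hypotheses of part (ii) are implied by those of Theorems 2 and 3 in~\cite{ln}.
So $n^{-2/3}$ is the exact order in~\eqref{eq:old} whenever those theorems apply.

A density at $x_0$ involves the hazard on all of $[0,x_0]$. Its second order behavior therefore calls for a condition on an interval.
We say that the model is \emph{regular on $[0,M]$} if $\Phi(M)>0$ and, on $[0,M]$, the function $\Phi$ is Lipschitz, $\lambda_0$ is positive and continuously differentiable, and $\gamma>0$.

\begin{theorem}
\label{thm:dens}
Consider case (F) and assume (A1)--(A3). With probability tending to one, the NPMLE $\hat f_n$ exists and is unique. Suppose in addition that (B) holds.
\begin{enumerate}[(i)]
\item If $\PP(C=x_0)=0$, then
\[
n^{1/3}\big(\hat f_n(x_0)-f_0(x_0)\big)\law
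-\left|\frac{4f_0(x_0)f_0'(x_0)S_0(x_0)}{\Phi(x_0)}\right|^{1/3}\mathbb{C}
\]
and $n^{1/3}(\hat f_n(x_0)-\tilde f_n(x_0))\inprob0$.
If $\PP(C=x_0)>0$, the last sequence converges in distribution to an almost surely nonzero limit.
\item If $\Phi$ is differentiable at $x_0$ and the model is regular on $[0,M]$ for some $M>x_0$, then, jointly with (i),
\[
n^{2/3}\big(\hat f_n(x_0)-\tilde f_n(x_0)\big)\law
S_0(x_0)\kappa(x_0)g(x_0)\,\mathbb{A}-\mu f_0(x_0)\int_0^{x_0}\kappa(x)g(x)\dd x .
\]
\end{enumerate}
\end{theorem}

As $\mathbb{C}$ is symmetric, the signs in front of it matter only for the joint statements.
Without covariates, $-\kappa$ is the hazard of the censoring time, so the limit in (ii) vanishes if there is no censoring before $M$.

Next we maximize over $\beta$ and $\lambda$ together.
In cases (I) and (D), $\beta$ ranges over $\R^p$.
In case (F) a restriction is needed: by Lemma~\ref{lem:dens}(ii), the likelihood is unbounded on $\R^p$ as soon as one covariate is always positive.
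There we let $\beta$ range over the closed ball with center $\bar\beta_n$ and radius $1/\log n$.

\begin{theorem}
\label{thm:joint}
Assume (A1) and (A2), that $\E\,\e^{\eta|Z|}<\infty$ for some $\eta>0$, and that $\Sigma$ is positive definite.
\begin{enumerate}[(i)]
\item In each of the three cases, a joint maximizer $(\check\beta_n,\check\lambda_n)$ exists with probability tending to one, and every such maximizer satisfies $\check\beta_n-\beta_0=O_p(n^{-1/2}\log^2n)$.
Hence Theorems~\ref{thm:haz} and~\ref{thm:dens} apply with $\hat\beta_n=\check\beta_n$ and $\hat\lambda_n=\check\lambda_n$.
\item If the model is regular on $[0,\tau]$ and $x\mapsto\E[1\{T\ge x\}|Z|\e^{\beta_0'Z}]$ is Lipschitz there, then
\[
n^{2/3}(\check\beta_n-\bar\beta_n)\inprob-\sigma\mu\,\Sigma^{-1}\int_0^\tau g\,w\dd\big(D^{(1)}/w\big).
\]
In particular, $\sqrt n(\check\beta_n-\bar\beta_n)\inprob0$.
\end{enumerate}
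\end{theorem}

Finally, one may ask whether (A1) can be removed.
It can for hazards with bounded covariates, which includes the uncensored problem of~\cite{mp,pr70}, but not in general.

\begin{theorem}
\label{thm:A1}
\begin{enumerate}[(i)]
\item If $Z$ is bounded, Theorem~\ref{thm:haz} holds without (A1).
\item Under (A2), (A3) and (B) alone, $\tilde\lambda_n(x_0)$ can be inconsistent in case (I).
In case (F) the likelihood can be unbounded with probability tending to one, even for bounded $Z$.
\end{enumerate}
\end{theorem}

\section{Consistency}
\label{sec:cons}

Throughout the proofs $\eps=n^{-1/3}$, and $c$ and $K$ are positive constants that may change from line to line.
We abbreviate ``with probability tending to one'' by w.h.p.
We will use two elementary facts about a finite signed measure $\nu$ and a bounded monotone function $q\ge0$ on an interval $J$.
Both follow by writing $q=\int_0^\infty1\{q>s\}\dd s$.
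\begin{description}
\item[(a)] $|\int_Jq\dd\nu|\le\sup q\cdot\sup_{J'}|\nu(J')|$, where $J'$ runs over the subintervals of $J$.
\item[(b)] If $q$ is nondecreasing and $\nu(J')\le0$ for every terminal subinterval $J'$ of $J$, then $\int_Jq\dd\nu\le0$.
\end{description}
The noise in the problem is the process
\[
N_n(x)=\int_0^x\big(\mathrm{d}V_n-\Phi_n\dd\Lambda_0\big).
\]
Let $N_n^0$ be the same process with $\beta_0$ in place of $\hat\beta_n$.
The right continuous version of $N_n^0$ is a martingale with jumps $1/n$ and predictable variation $n^{-1}\int_0^x\Phi_n(\beta_0,\cdot)\dd\Lambda_0$, see~\cite{abgk}.
On $[0,\Tn]$,
\begin{equation}
\label{eq:noise}
w_n^*\dd(\Lambda_n-\Lambda_0)=(w_n^*/\Phi_n)\dd N_n,\qquad\text{and }w_n^*/\Phi_n\text{ is nondecreasing}.
\end{equation}
The next lemma collects the required estimates. Its proof is in the appendix.

\begin{lemma}
\label{lem:basic}
Assume (A1)--(A3) and let $\Phi(M)>0$.
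\begin{enumerate}[(i)]
\item $\sup|\Phi_n-\Phi_n(\beta_0,\cdot)|=o_p(\eps)$ and $\sup|\Phi_n(\beta_0,\cdot)-\Phi|=O_p(n^{-1/2})$. The same holds if a factor $Z$ or $|Z|$ is inserted in these functions.
\item $\sup|N_n^0|=O_p(n^{-1/2})$ and $\sup|N_n|=o_p(\eps)$.
If $\lambda_0$ is bounded on an interval $I\subset[0,\tau]$, there are variables $\xi_n(x)\ge0$ with $\sup_{n,x}\E\xi_n(x)^2<\infty$ such that w.h.p., for all $x\in I$ and $d\ge0$, the oscillation of $N_n$ on $I\cap[x-\eps d,x+\eps d]$ is at most $\eps^2\{\xi_n(x)(1+d)^{2/3}+d\}$.
\item $\sup_{[0,M]}|\Lambda_n-\Lambda_0|=o_p(\eps)$ and $\sup_{[0,\Tn]}|\Lambda_n-\Lambda_0|=o_p(1)$.
\item If $\Sigma$ is positive definite, then w.h.p., uniformly in a neighborhood of $\beta_0$,
\[
\PL(\beta)-\PL(\beta_0)\le O_p(n^{-1/2})|\beta-\beta_0|-c|\beta-\beta_0|^2,
\]
and $\bar\beta_n-\beta_0=O_p(n^{-1/2})$.
If $\Phi(\tau)>0$, the Hessian of $\PL$ tends to $-\Sigma$ in probability, uniformly on shrinking neighborhoods of $\beta_0$.
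\end{enumerate}
\end{lemma}

We continue with two deterministic inequalities. The first is a local and weighted form of Marshall's lemma (see~\cite{rwd}).

\begin{lemma}
\label{lem:marshall}
For each $x\in(0,\Tn)$ there is a knot $s$ of $\hat\lambda_n$ such that
\[
0\le\hat R_n(x)\le\Big|\int_s^x\hat S_n^{-\iota}\dd N_n\Big|
-\Big|\int_s^x\hat w_n\big(\lambda_0-h_{x,\lambda_0(x)}\big)\dd u\Big| .
\]
\end{lemma}

\begin{proof}
If $x$ is a knot, take $s=x$. Otherwise let $a<x<b$ be the adjacent knots, and put $h=h_{x,\lambda_0(x)}$.
Since the curves are ordered, $\sigma(\hat\lambda_n-h)$ has constant sign on $(a,b)$.
If it is nonnegative take $s=a$, and otherwise take $s=b$.
In both cases $\sigma\int_s^x\hat w_n(\hat\lambda_n-h)\dd u\ge0$. As $\hat R_n(s)=0$,
\[
\hat R_n(x)\le\sigma\int_s^x\hat S_n^{-\iota}\dd N_n+\sigma\int_s^x\hat w_n(\lambda_0-h)\dd u .
\]
The last term is nonpositive by~\eqref{eq:shape} for $\lambda_0$.
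\end{proof}

The second inequality replaces concavity of the likelihood. Put $\varphi(v)=\e^v-1-v$.

\begin{lemma}
\label{lem:compare}
Let $\lambda^\circ$ and $\lambda$ be NPMLEs at $\beta^\circ$ and $\beta$.
Let $R^\circ$ and $w^\circ$ be the residual~\eqref{eq:R} and the weight belonging to $(\beta^\circ,\lambda^\circ)$.
Put $\Phi^\circ=\Phi_n(\beta^\circ,\cdot)$, $L=\log(\Phi_n(\beta,\cdot)/\Phi^\circ)$, $\rho=R^\circ/w^\circ$, and $\chi=\log(\lambda/\lambda^\circ)$ on $J=\{\lambda^\circ>0\}$. Then
\begin{equation}
\label{eq:compare}
\begin{split}
\ell_n(\beta,\lambda)-\ell_n(\beta^\circ,\lambda^\circ)
\le{}&(\beta-\beta^\circ)'\PP_n[\Delta Z]-\int_JL\dd V_n+\sigma\int_JL\,(S^\circ)^\iota\dd R^\circ\\
&+\int_J\big\{\iota\rho\,\varphi(\chi)-\varphi(\chi+L)\big\}\Phi^\circ\dd\Lambda^\circ .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The set $J$ is $[X_{(1)},\Tn)$ in case (I) and $(0,X_{(m)}]$ otherwise, and it also equals $\{\lambda>0\}$.
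The function $\chi$ has bounded variation on $J$, and $R^\circ$ vanishes at both ends of $J$.
Since $\mathrm{d}V_n-\Phi^\circ\dd\Lambda^\circ=\sigma(S^\circ)^\iota\dd R^\circ$, the left side of~\eqref{eq:compare} equals
\[
(\beta-\beta^\circ)'\PP_n[\Delta Z]-\int_JL\dd V_n+\sigma\int_J(\chi+L)(S^\circ)^\iota\dd R^\circ-\int_J\varphi(\chi+L)\Phi^\circ\dd\Lambda^\circ .
\]
The functions $\chi$ and $R^\circ$ are continuous from opposite sides, so integration by parts gives
\[
\sigma\int_J\chi\,(S^\circ)^\iota\dd R^\circ=-\sigma\int R^\circ\dd\big(\chi\,(S^\circ)^\iota\big),
\]
the last integral being over the interior of $J$.
If $\iota=0$ this is nonpositive, because $\sigma\dd\log\lambda\ge0$ and $R^\circ$ vanishes at the jumps of $\lambda^\circ$.
If $\iota=1$, then $\log\lambda=\log f+\Lambda$ yields
\[
\mathrm{d}(\chi S^\circ)=S^\circ\big(\mathrm{d}\log f-\mathrm{d}\log f^\circ\big)+S^\circ\varphi(\chi)\dd\Lambda^\circ .
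\]
Now $\mathrm{d}\log f\le0$, $R^\circ$ vanishes at the jumps of $f^\circ$, and $R^\circ S^\circ=\rho\Phi^\circ$. This gives~\eqref{eq:compare}.
\end{proof}

We can now control the NPMLE globally. No smoothness is needed for this.

\begin{lemma}
\label{lem:global}
Assume (A1)--(A3) and let $\Phi(M)>0$. In all three cases, $\sup\hat R_n\le K\sup|N_n|$ w.h.p.
In case (F), w.h.p.\ the NPMLE exists, is unique and satisfies $\hat S_n(\Tn)\ge c$. Moreover, in that case,
\begin{equation}
\label{eq:global}
\sup_{[0,M]}|\hat S_n-S_0|=o_p(\eps)\qquad\text{and}\qquad\sup_{[0,\Tn]}\hat R_n/\hat w_n=o_p(1).
\end{equation}
\end{lemma}

\begin{proof}
Start with case (F). By Lemma~\ref{lem:basic}(iii) and uniform continuity of $\Lambda_0$ on $[0,\tau]$, there is $\eta>0$ such that w.h.p.\ $\Lambda_n$ increases by at most $1/2$ on every interval of length $\eta$.
Then $n\Phi_n(X_{(m)})\ge2$, so an NPMLE exists by Lemma~\ref{lem:dens}.
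The bounds below hold for every NPMLE.

Let $b>0$ be a knot and $x=\max(b-\eta,0)$.
Because $\hat R_n\ge0=\hat R_n(b)$, fact (b) applies to $\mathrm{d}\hat R_n$ on $(x,b]$, with $q=1/\Phi_n$. It gives
\[
\frac1{\hat S_n(b)}-\frac1{\hat S_n(x)}=\int_x^b\frac{\mathrm{d}\hat\Lambda_n}{\hat S_n}
\le\int_x^b\frac{\mathrm{d}\Lambda_n}{\hat S_n}\le\frac1{2\hat S_n(b)},
\]
that is, $\hat S_n(x)\le2\hat S_n(b)$. If $b\le\eta$, this says $\hat\Lambda_n(b)\le\log2$.
If $b>\eta$, then $\eta\hat f_n(b)\le\hat S_n(x)-\hat S_n(b)\le\hat S_n(b)$, so $\hat\lambda_n(b)\le1/\eta$.
Since $\hat\lambda_n$ is nondecreasing between knots, we conclude that $\hat\Lambda_n(\Tn)\le\log2+\tau/\eta$.

Thus $\hat S_n^{-\iota}$ is bounded w.h.p.\ in all cases, and Lemma~\ref{lem:marshall} with fact (a) gives $\sup\hat R_n\le K\sup|N_n|=o_p(\eps)$.
In case (F),
\begin{equation}
\label{eq:LhatL}
\hat\Lambda_n(x)-\Lambda_n(x)=\int_0^x\frac{\mathrm{d}\hat R_n}{\hat w_n}
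=\frac{\hat R_n(x)}{\hat w_n(x)}-\int_{(0,x)}\hat R_n\dd(1/\hat w_n).
\end{equation}
The supremum and variation of $1/\hat w_n$ on $[0,M]$ are $O_p(1)$. So Lemma~\ref{lem:basic}(iii) gives the first part of~\eqref{eq:global}, and $\hat R_n/\hat w_n=o_p(1)$ uniformly on $[0,M]$.
For $x>M$, use $\hat R_n(\Tn)=0$ to get
\[
\frac{\hat R_n(x)}{\hat w_n(x)}\le\frac1{\hat w_n(x)}\int_x^{\Tn}\hat w_n\dd\Lambda_n
\le\frac{\Lambda_0(\tau)-\Lambda_0(M)+o_p(1)}{\hat S_n(\Tn)} .
\]
Letting $M\uparrow\tau$ proves the second part.
Finally, apply Lemma~\ref{lem:compare} to two NPMLEs at $\hat\beta_n$. Then $L=0$, the left side of~\eqref{eq:compare} is zero, and $\rho<1$ w.h.p. This forces $\chi=0$, which is uniqueness.
\end{proof}

\section{Local processes}
\label{sec:local}

Fix $x_0\in(0,\Tn)$ that is not an event time, and write $h_y=h_{x_0,y}$.
Let $y^*=\lambda_n^*(x_0)$ and let $a^*<x_0<b^*$ be the adjacent knots of $\lambda_n^*$. Define
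\[
G_y^*(x)=\sigma\int_{x_0}^xw_n^*\,\big(\mathrm{d}\Lambda_n-h_y\dd u\big),\qquad0\le x\le\Tn .
\]
In case (F) this is $+\infty$ from the pole of $h_y$ onward.
The next lemma is the form of Groeneboom's switching relation~\cite{groe} that we need.

\begin{lemma}
\label{lem:switch}
The function $G^*_{y^*}$ attains its minimum, $-R_n^*(x_0)$, at both $a^*$ and $b^*$. On $[a^*,b^*]$ it equals $R_n^*-R_n^*(x_0)$.
\end{lemma}

\begin{proof}
We have $G^*_{y^*}(x)=R_n^*(x)-R_n^*(x_0)+\sigma\int_{x_0}^xw_n^*(\lambda_n^*-h_{y^*})\dd u$.
The last term is nonnegative by~\eqref{eq:shape} and vanishes on $[a^*,b^*]$. Apply Lemma~\ref{lem:char}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Here $\mathrm{d}\tilde G_y=\mathrm{d}\hat G_y/\Phi_n$.
Since $\hat b$ minimizes $\hat G_{\hat y}$ and $1/\Phi_n$ is nondecreasing, fact (b) gives $\tilde G_{\hat y}(\hat b)-\tilde G_{\hat y}(\tilde a)\le0$.
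Since $\tilde a$ minimizes $\tilde G_{\tilde y}$, we have $\tilde G_{\tilde y}(\hat b)-\tilde G_{\tilde y}(\tilde a)\ge0$.
Subtracting yields $\sigma(\hat y-\tilde y)(\hat b-\tilde a)\ge0$.
\end{proof}

Now let $x_0$ satisfy (B). Almost surely it is not an event time, and $x_0<\Tn$ w.h.p. Put
\[
y_0=\lambda_0(x_0),\qquad y(v)=y_0+\sigma\eps v,\qquad \ZZ_n(t)=\eps^{-2}\tilde G_{y_0}(x_0+\eps t).
\]
Let $\ZZ(t)=\mathbb{B}(t)+\gamma(x_0)t^2/2$, where $\mathbb{B}$ is a two-sided Brownian motion with variance $y_0/\Phi(x_0)$ per unit time on $t<0$, and $y_0/\Phi(x_0+)$ on $t>0$.
Note that $\Phi(x_0+)=\Phi(x_0)$ if and only if $\PP(C=x_0)=0$.
Set $\hat w_-=w(x_0)$, $\hat w_+=w(x_0+)$ and $\tilde w_\pm=1$.

\begin{lemma}
\label{lem:process}
Assume (A1)--(A3) and (B). Then $\ZZ_n\law\ZZ$ for the topology of uniform convergence on compacts.
At two distinct points satisfying (B), the convergence is joint, with independent limits.
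Uniformly for $(t,v)$ in compact sets, with $\pm$ the sign of $t$,
\begin{equation}
\label{eq:Glocal}
\eps^{-2}G^*_{y(v)}(x_0+\eps t)=w^*_\pm\,\big(\ZZ_n(t)-vt\big)+o_p(1).
\end{equation}
\end{lemma}

\begin{proof}
Since $h_{y_0}'(x_0)=\iota y_0^2$, we have, locally uniformly,
\[
\ZZ_n(t)=\sigma\eps^{-2}\int_{x_0}^{x_0+\eps t}\frac{\mathrm{d}N_n}{\Phi_n}+\frac{\gamma(x_0)t^2}2+o(1).
\]
By Lemma~\ref{lem:basic}(i), we may replace $N_n$ by $N_n^0$.
On $|t|\le k$, the increments of $\eps^{-2}N_n^0(x_0+\eps t)$ form a martingale with jumps of size $\eps$.
Its predictable variation converges in probability to a function with slope $y_0\Phi(x_0)$ for $t<0$ and $y_0\Phi(x_0+)$ for $t>0$.
By Rebolledo's theorem~\cite[Theorem II.5.1]{abgk}, a martingale with these two properties converges to the continuous Gaussian martingale with that variance function.
For two points, concatenate the two disjoint time windows into one martingale.

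On each of $[x_0-k\eps,x_0]$ and $(x_0,x_0+k\eps]$, the functions $1/\Phi_n$ and $\hat w_n$ converge uniformly in probability to constants, and their variations tend to zero.
This follows from Lemma~\ref{lem:basic}(i), \eqref{eq:global}, and the monotonicity of $\Phi_n$ and $\hat S_n$.
Integration by parts thus allows us to replace them by these constants. This proves $\ZZ_n\law\ZZ$.
It also proves~\eqref{eq:Glocal}, since $\mathrm{d}\hat G_y=\hat w_n\dd\tilde G_y$ and $\partial h_y(u)/\partial y=1+O(\eps)$ on the window.
\end{proof}

The following lemma describes the estimators together with their adjacent knots. Define
\[
v_n^*=\sigma\frac{y^*-y_0}{\eps},\qquad
\Theta_n^*=\Big(v_n^*,\ \frac{a^*-x_0}\eps,\ \frac{b^*-x_0}\eps,\ \frac{R_n^*(x_0)}{\eps^2w_n^*(x_0)}\Big).
\]
Let $\underline\ZZ$ be the greatest convex minorant of $\ZZ$, and let $A<0<B$ be the contact points nearest to zero.

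\begin{lemma}
\label{lem:local}
Assume (A1)--(A3) and (B). Then $\Theta_n^*=O_p(1)$. If $\PP(C=x_0)=0$, then
\[
(\ZZ_n,\hat\Theta_n,\tilde\Theta_n)\law(\ZZ,\Theta,\Theta),\qquad\Theta=\big(\underline\ZZ'(0),A,B,-\underline\ZZ(0)\big).
\]
If $\PP(C=x_0)>0$, then $(\hat v_n,\tilde v_n)$ converges in distribution to a pair with almost surely different coordinates.
\end{lemma}

\begin{proof}
\emph{Step 1: lower bounds.}
Choose $\delta>0$ such that $I=[x_0-\delta,x_0+\delta]\subset(0,\tau)$ and, for $u\in I\setminus\{x_0\}$ and $0<y\le2y_0$,
\[
\sigma\frac{\lambda_0(u)-h_{y_0}(u)}{u-x_0}\ge\frac{\gamma(x_0)}2,\qquad\frac12\le\frac{\partial h_y(u)}{\partial y}\le2 .
\]
On $I$, w.h.p.\ $c\le w_n^*\le K$. Fix $k>0$. By~\eqref{eq:noise}, fact (a) and Lemma~\ref{lem:basic}(ii), w.h.p.
\begin{equation}
\label{eq:near}
\eps^{-2}G^*_{y(v)}(x_0+\eps t)\ge ct^2-O_p(1)(1+|t|)-K|vt|,\qquad|t|\le\delta/\eps,\ |v|\le k,
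\end{equation}
where the $O_p(1)$ term does not depend on $(t,v)$.
For large $n$ and $|v|\le k$, the quantity $\sigma(\lambda_0(u)-h_{y(v)}(u))(u-x_0)$ is positive at $u=x_0\pm\delta$.
By~\eqref{eq:shape} and the ordering of the curves, it stays nonnegative for all $u\notin I$. Therefore
\begin{equation}
\label{eq:far}
G^*_{y(v)}(x)\ge c\delta^2-o_p(1)-\Big|\int_{x_0\pm\delta}^xw_n^*\dd(\Lambda_n-\Lambda_0)\Big|,\qquad x\notin I,\ |v|\le k,
\end{equation}
with $\pm$ the sign of $x-x_0$.
The last term is $o_p(1)$ uniformly in $x\le\Tn$, by Lemmas~\ref{lem:basic} and~\ref{lem:global}. So w.h.p.\ $G^*_{y(v)}>0$ outside $I$.

\emph{Step 2: tightness.}
By Step 1, $\inf G^*_{y_0}=O_p(\eps^2)$.
The value $G^*_{y(v)}(x)$ is nondecreasing in $v$ for $x<x_0$, and nonincreasing in $v$ for $x>x_0$.
If $v_n^*>k$, Lemma~\ref{lem:switch} therefore gives
\[
\inf G^*_{y_0}\le G^*_{y_0}(a^*)\le G^*_{y^*}(a^*)\le G^*_{y^*}(x_0+\eps)\le G^*_{y(k)}(x_0+\eps).
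\]
By~\eqref{eq:Glocal}, the right side is $\eps^2\{w^*_+(\ZZ_n(1)-k)+o_p(1)\}$. Hence $\limsup_n\PP(v_n^*>k)\to0$ as $k\to\infty$.
The event $v_n^*<-k$ is handled with $b^*$ and $x_0-\eps$. Thus $v_n^*=O_p(1)$.
Since $G^*_{y^*}(a^*)=G^*_{y^*}(b^*)=-R_n^*(x_0)\le0$, Step 1 now gives $\Theta_n^*=O_p(1)$.

\emph{Step 3: the slopes.}
Take a subsequence along which $(\ZZ_n,\hat\Theta_n,\tilde\Theta_n)$ converges in distribution, and let $(v^*,A^*,B^*,\varrho^*)$ be the limit of $\Theta_n^*$. Put
\[
m_-(v)=\min_{t\le0}\{\ZZ(t)-vt\},\qquad m_+(v)=\min_{t\ge0}\{\ZZ(t)-vt\}.
\]
By Lemma~\ref{lem:switch} and~\eqref{eq:Glocal}, the minima $m_-(v^*)$ and $m_+(v^*)$ are attained at $A^*$ and $B^*$, and
\begin{equation}
\label{eq:root}
w^*_-m_-(v^*)=w^*_+m_+(v^*)=-w_-^*\varrho^* .
\end{equation}
By the law of the iterated logarithm, almost surely $m_\pm(v)<0$ for all $v$, so the minima are never attained at zero.
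It follows that $m_-$ is strictly increasing and $m_+$ is strictly decreasing.
Hence~\eqref{eq:root} determines $v^*$ as a function of $\ZZ$, and $(\ZZ_n,\hat v_n,\tilde v_n)$ converges along the whole sequence.
If $\PP(C=x_0)>0$, then $m_-(\tilde v)/m_+(\tilde v)=1$ whereas $m_-(\hat v)/m_+(\hat v)=\hat w_+/\hat w_-<1$. So $\hat v\ne\tilde v$.

\emph{Step 4: the knots.}
If $\PP(C=x_0)=0$, then the line $v^*t-\varrho^*$ lies below $\ZZ$ and touches it at $A^*<0<B^*$. It thus coincides with $\underline\ZZ$ on $[A^*,B^*]$.
To conclude that $(A^*,B^*)=(A,B)$, we check that almost surely no line below $\ZZ$ touches it three times.
It suffices to exclude contact in each of three fixed disjoint compact intervals $I_1<I_2<I_3$ with rational end points.
Take a smooth compactly supported $\omega$, equal to $1$ on $I_2$ and to $0$ on $I_1\cup I_3$.
By Gaussian projection, $\ZZ=\ZZ^\circ+\xi(\omega-\omega(0))$, with $\xi$ nondegenerate normal and independent of $\ZZ^\circ$.
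Additive constants are irrelevant, so consider $\ZZ^\circ+\xi\omega$.
At most one line lies below $\ZZ^\circ$ on $I_1\cup I_3$ and touches it on both intervals, since two such lines would meet in $I_1$ and in $I_3$.
Given $\ZZ^\circ$, this line supports $\ZZ^\circ+\xi$ on $I_2$ for only one value of $\xi$, an event of probability zero.
\end{proof}

When $\PP(C=x_0)=0$, Brownian scaling shows that $\ZZ(t)$ has the law of $g\,\XX(\alpha t/(2g))$, with $\alpha$ and $g$ evaluated at $x_0$. Therefore
\begin{equation}
\label{eq:scaling}
\Big(\underline\ZZ'(0),\ \frac1{B-A}\int_A^B(\ZZ-\underline\ZZ)\dd t,\ -\underline\ZZ(0)\Big)
\overset{d}{=}\big(\alpha\mathbb{C},\ g\mathbb{A},\ -g\underline\XX(0)\big).
\end{equation}
The last preparation is a law of large numbers for the residual, proved in the appendix.
For unweighted minorants and deterministic integrators, finer results are in~\cite{dt,kl,lm-gap}. Here both the weight and the integrator depend on the data.

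\begin{lemma}
\label{lem:lln}
Assume (A1)--(A3) and regularity on $[0,M]$. Let $0<x_1<M$, or $x_1=M=\tau$.
Let $U$ be Lipschitz on $[0,x_1]$, and let $U_n$ be random functions with $\sup_{[0,x_1]}|U_n-U|=o_p(\eps)$.
Suppose that the variation of $U_n$ on an interval $J\subset[0,x_1]$ is at most $K|J|+o_p(\eps)$, uniformly in $J$. Then
\[
\eps^{-2}\int_{(0,x_1)}\hat R_n\dd U_n\inprob\mu\int_0^{x_1}g\,w\dd U .
\]
\end{lemma}

\section{Limit distribution}
\label{sec:limit}

The errors in~\eqref{eq:Glocal} are too large to detect a difference of order $\eps^2$ between the estimators.
Instead we compare them directly, on intervals that take one end point from each.

\begin{lemma}
\label{lem:second}
Assume (A1)--(A3) and (B), and that $\Phi$ is differentiable at $x_0$. In all three cases, jointly with the convergence in Lemma~\ref{lem:local},
\[
\sigma\eps^{-2}(\hat y-\tilde y)\law-\frac{\kappa(x_0)}{B-A}\int_A^B(\ZZ-\underline\ZZ)\dd t .
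\]
\end{lemma}

\begin{proof}
Let $(a,b)$ be $(\hat a,\tilde b)$ or $(\tilde a,\hat b)$, and put
\[
Q(a,b)=\int_a^b\Big(\frac{\hat w_n}{\hat w_n(x_0)}-1\Big)\dd\tilde G_{\hat y}.
\]
Since $\mathrm{d}\hat G_{\hat y}=\hat w_n\dd\tilde G_{\hat y}$, we have the identity
\[
\sigma\int_a^b(h_{\hat y}-h_{\tilde y})\dd u
=Q(a,b)+\big[\tilde G_{\tilde y}(b)-\tilde G_{\tilde y}(a)\big]-\frac{\hat G_{\hat y}(b)-\hat G_{\hat y}(a)}{\hat w_n(x_0)} .
\]
The left side is $\sigma(\hat y-\tilde y)(b-a)(1+o_p(1))$.
By Lemma~\ref{lem:switch}, the right side is at most $Q(a,b)$ for $(a,b)=(\hat a,\tilde b)$, and at least $Q(a,b)$ for $(a,b)=(\tilde a,\hat b)$. Thus
\begin{equation}
\label{eq:sandwich}
(1+o_p(1))\frac{Q(\tilde a,\hat b)}{\hat b-\tilde a}\le\sigma(\hat y-\tilde y)\le(1+o_p(1))\frac{Q(\hat a,\tilde b)}{\tilde b-\hat a}.
\end{equation}
Write $a=x_0+\eps A_n$ and $b=x_0+\eps B_n$. Then $\eps^{-3}Q(a,b)=\int_{A_n}^{B_n}k_n\dd H_n$, where
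\[
k_n(t)=\frac1\eps\Big(\frac{\hat w_n(x_0+\eps t)}{\hat w_n(x_0)}-1\Big),\qquad
H_n(t)=\frac{\tilde G_{\hat y}(x_0+\eps t)-\tilde G_{\hat y}(a)}{\eps^2}.
\]
The monotone factors $\Phi_n$ and $\hat S_n^{-\iota}$ of $\hat w_n$ are within $o_p(\eps)$ of $\Phi$ and $S_0^{-\iota}$, uniformly near $x_0$.
Hence, on compacts, $k_n(t)\to\kappa(x_0)t$ uniformly in probability, and $k_n$ has variation $O_p(1)$.
By Lemma~\ref{lem:local} and~\eqref{eq:Glocal}, jointly for both choices of $(a,b)$, the triple $(A_n,B_n,H_n)$ converges to $(A,B,H)$, where $H(t)=\ZZ(t)-\underline\ZZ(0)-\underline\ZZ'(0)t$.
The function $H$ is continuous, equals $\ZZ-\underline\ZZ$ on $[A,B]$, and vanishes at $A$ and $B$.
Integration by parts therefore gives
\[
\eps^{-3}Q(a,b)=-\int_{A_n}^{B_n}H_n\dd k_n+o_p(1)\law-\kappa(x_0)\int_A^B(\ZZ-\underline\ZZ)\dd t .
\]
After division by $\eps^2$, both sides of~\eqref{eq:sandwich} converge jointly to the same random variable.
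\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:haz}]
Combine Lemmas~\ref{lem:local} and~\ref{lem:second} with~\eqref{eq:scaling}.
To see that $\Phi'(x_0)<0$, count only the uncensored observations: for small $s>0$,
\[
\Phi(x_0)-\Phi(x_0+s)\ge\int_{x_0}^{x_0+s}\E[1\{T\ge u\}\e^{2\beta_0'Z}]\,\lambda_0(u)\dd u\ge cs. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dens}]
Existence and uniqueness are in Lemma~\ref{lem:global}.
By Lemma~\ref{lem:local}, $\tilde\Lambda_n(x_0)-\Lambda_n(x_0)=\tilde R_n(x_0)=O_p(\eps^2)$.
Together with Lemma~\ref{lem:basic}(iii) and~\eqref{eq:global}, this shows $S_n^*(x_0)=S_0(x_0)+o_p(\eps)$ for both estimators. Hence
\[
f_n^*(x_0)-f_0(x_0)=S_0(x_0)(y^*-y_0)+o_p(\eps),
\]
and (i) follows from Lemma~\ref{lem:local} and~\eqref{eq:scaling}.

For (ii), Lemma~\ref{lem:local} gives $\hat R_n(x_0)/\hat w_n(x_0)-\tilde R_n(x_0)=o_p(\eps^2)$. So by~\eqref{eq:LhatL},
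\[
\eps^{-2}\big(\hat\Lambda_n-\tilde\Lambda_n\big)(x_0)=-\eps^{-2}\int_{(0,x_0)}\hat R_n\dd(1/\hat w_n)+o_p(1)\inprob\mu\int_0^{x_0}\kappa g\dd x .
\]
Here Lemma~\ref{lem:lln} applies with $U=1/w$, because $\hat S_n$ and $1/\Phi_n$ are monotone and within $o_p(\eps)$ of Lipschitz functions.
Finally, at $x_0$,
\[
\hat f_n-\tilde f_n=\hat S_n\,(\hat y-\tilde y)+\tilde y\,(\hat S_n-\tilde S_n)
=S_0\,(\hat y-\tilde y)-f_0\,(\hat\Lambda_n-\tilde\Lambda_n)+o_p(\eps^2).
\]
Lemma~\ref{lem:second} with $\sigma=-1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
(i) Let $p_n(\beta)=\sup_\lambda\ell_n(\beta,\lambda)$ and $\zeta=\beta-\beta_0$, and consider the ball $|\zeta|\le2/\log n$.
W.h.p., $z_n=\max_i|Z_i|\le K\log n$.
We apply Lemma~\ref{lem:compare} with $\beta^\circ=\beta_0$. On the ball, $|L|\le|\zeta|z_n\le K$.
By Lemma~\ref{lem:basic}(iii) with $\hat\beta_n=\beta_0$, we have $n\Phi_n(\beta_0,X_{(m)})\to\infty$ in probability.
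So w.h.p.\ the existence condition in Lemma~\ref{lem:dens}(ii) holds on the whole ball.
By Lemma~\ref{lem:global}, $\sup R^\circ=O_p(n^{-1/2})$, and in case (F) also $\sup\rho=o_p(1)$.

The first two terms on the right of~\eqref{eq:compare} add up to $\PL(\beta)-\PL(\beta_0)$, up to an error of at most $|\zeta|z_n/n$ in case (I).

For the third term, write $L(x)=\int_0^1\zeta'E_n(\beta_0+s\zeta,x)\dd s$, where $E_n(\beta,x)$ is the mean of the $Z_i$ with $T_i\ge x$, weighted by $\e^{\beta'Z_i}$.
When a fraction $q$ of the current weight leaves the risk set, $E_n$ changes by at most $2z_nq$.
Since $q\le-\log(1-q)$, the sum of these fractions before $\Tn$ is at most
\[
\log\{\Phi_n(\beta,0)/\Phi_n(\beta,\Tn)\}\le\log n+2|\beta|z_n .
\]
Hence $L(S^\circ)^\iota$ has variation at most $K|\zeta|\log^2n$. Integrating by parts, the third term is $|\zeta|\,O_p(n^{-1/2}\log^2n)$.

The last term is nonpositive if $\iota=0$. For $\iota=1$, use
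\[
\varphi(v-L)=\varphi(v)+\varphi(-L)+(\e^v-1)(\e^{-L}-1),\qquad|\e^v-1|\le K\big(\varphi(v)+\varphi(v)^{1/2}\big).
\]
As $L$ is bounded, these give $\varphi(\chi)\le K\{\varphi(\chi+L)+L^2\}$.
Since $K\rho\le1$ w.h.p., the last term is at most $K\int R^\circ L^2S^\circ\dd\Lambda^\circ\le K\sup R^\circ\,|\zeta|^2z_n^2=o_p(1)|\zeta|^2$.

By Lemma~\ref{lem:basic}(iv) we conclude that w.h.p., uniformly on the ball,
\begin{equation}
\label{eq:profile}
p_n(\beta)-p_n(\beta_0)\le|\zeta|\,O_p(n^{-1/2}\log^2n)-c|\zeta|^2 .
\end{equation}
In case (F), w.h.p.\ the range of $\beta$ lies in this ball and contains $\beta_0$. So Lemma~\ref{lem:dens}(ii) and~\eqref{eq:profile} prove (i).
In cases (I) and (D), $\ell_n$ is jointly concave in $(\beta,\log\lambda)$, and monotonicity is a convex constraint on $\log\lambda$.
Thus $p_n$ is finite and concave on $\R^p$.
By~\eqref{eq:profile}, w.h.p.\ it is smaller on the boundary of the ball than at the center.
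Its maximum is therefore attained, and only inside the ball, and~\eqref{eq:profile} again gives the rate.

(ii) Take $\hat\beta_n=\check\beta_n$ and put $D_n(x)=\PP_n[1\{T\ge x\}Z\e^{\check\beta_n'Z}]$.
Since $\Phi(\tau)>0$, w.h.p.\ $\Tn=\tau$ is not an event time.
As $\check\beta_n$ is an interior maximizer w.h.p., differentiating~\eqref{eq:lik} in $\beta$ gives $\PP_n[\Delta Z]=\int_0^\tau D_n\dd\hat\Lambda_n$.
With $U_n=D_n/\hat w_n$, it follows that
\[
\nabla\PL(\check\beta_n)=\int_0^\tau D_n\dd(\hat\Lambda_n-\Lambda_n)=-\sigma\int_0^\tau U_n\dd\hat R_n
=\sigma\int_{(0,\tau)}\hat R_n\dd U_n+O_p(1/n),
\]
where the remainder accounts for common jumps.
The variation of $D_n$ is dominated by that of the monotone function $\PP_n[1\{T\ge x\}|Z|\e^{\check\beta_n'Z}]$.
So Lemma~\ref{lem:basic}(i) and~\eqref{eq:global} show that Lemma~\ref{lem:lln} applies to each coordinate of $U_n$, with $U=D^{(1)}/w$.
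On the other hand, $\nabla\PL(\check\beta_n)=-(\Sigma+o_p(1))(\check\beta_n-\bar\beta_n)$ by Lemma~\ref{lem:basic}(iv). This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A1}]
(i) For fixed $M<\tau$, the estimates of Lemma~\ref{lem:basic}(i)--(iii) remain valid on $[0,M]$, as one sees by censoring the data at a point of $(M,\tau)$.
The only other use of (A1) was to deduce from~\eqref{eq:far} that w.h.p.\ $G^*_{y(v)}>0$ on $(x_0+\delta,\Tn]$, for $|v|\le k$. We verify this directly.

Since $Z$ is bounded, $\Phi_n/\Phi_n(\beta_0,\cdot)\to1$ in probability, uniformly on $[0,\Tn]$.
Also $\E\int_0^\tau\Phi_n(\beta_0,\cdot)\dd\Lambda_0=\PP(\Delta=1)\le1$.
With Doob's inequality this gives $\sup|N_n|=o_p(1)$, which settles $\hat G$.

Consider $\tilde G$. If $\tau<\infty$ and (A1) fails, then $\Lambda_0(\tau)=\infty$ and we are in case (I).
Then $\tilde G_y(x)\ge\tilde G_y(M)-y(\tau-M)$ for $x>M$, and it suffices to use~\eqref{eq:far} at a point $M$ close to $\tau$.
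If $\tau=\infty$, put $\Gamma(x)=x+\Lambda_0(x)$.
Monotonicity and (B) give $\sigma\int_{x_0}^x(\lambda_0-y(v))\dd u\ge c\,\Gamma(x)$ for all large $x$ and $n$.
Let $\Lambda_n^0$ be the Breslow estimator at $\beta_0$, so that $\Lambda_n=(1+o_p(1))\Lambda_n^0$ uniformly.
The right continuous version of $\Lambda_n^0-\Lambda_0$, stopped at $\Tn$, is a martingale with predictable variation at most $K\Lambda_0$.
Doob's inequality on dyadic ranges of $\Gamma$ yields
\[
\E\sup_{M\le x\le\Tn}\frac{|\Lambda_n^0(x)-\Lambda_0(x)|^2}{\Gamma(x)^2}\le\frac K{\Gamma(M)} .
\]
So for large $M$, $\tilde G_{y(v)}>0$ on $[M,\Tn]$ with probability at least $1-K/\Gamma(M)-o(1)$. Let $M\to\infty$.

(ii) Let $C=\infty$, $\beta_0=1$, $\lambda_0(x)=2-\e^{-x}$, and let $\e^Z$ be uniform on $(0,1)$. Then (A2) and (B) hold.
As $\max_i|Z_i|=O_p(\log n)$, (A3) gives $\Lambda_n=(1+o_p(1))\Lambda_n^0$.
For $x\ge1$, $\PP(X>x)=(1-\e^{-\Lambda_0(x)})/\Lambda_0(x)$ lies between $1/(4x)$ and $1/x$.

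Leave out subject $i$. The Breslow estimator at $\beta_0$ of the other subjects has mean at most $\Lambda_0(4n)\le8n$ at time $4n$.
So with probability at least $1/2$, all other event times are at most $4n$ and this estimator has total mass at most $32n$.
Independently, $X_i>100n$ with probability at least $1/(400n)$.
The intersections of these two events are disjoint for different $i$, so one of them occurs with probability at least $1/800$.
Restoring subject $i$ only decreases the earlier jumps, so then $\Lambda_n^0(\Tn)\le32n$; recall that the jump at $\Tn$ is excluded in case (I). By convexity,
\[
\tilde\lambda_n(x_0)\le\frac{\Lambda_n(\Tn)}{\Tn-x_0}\le0.32+o_p(1)
\]
on this event, whereas $\lambda_0(x_0)>1$.

For case (F), let $C=\infty$, $\beta_0=1$, $\lambda_0=1$ and $Z\in\{-1,-2\}$.
Then $n\Phi_n(X_{(m)})<1$ whenever $\hat\beta_n>0$, and Lemma~\ref{lem:dens}(ii) applies.
\end{proof}

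\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Write $r=\e^{\beta_0'Z}$ and $\zeta=\hat\beta_n-\beta_0$.
Since $\e^{2\eta|Z|}$ is bounded by a sum of $2p$ terms $\e^{2b'Z}$ with $|b|=\eta\sqrt p$, (A2) gives $\E[r^2\e^{2\eta|Z|}]<\infty$ for some $\eta>0$.

(i) The first supremum is at most $|\zeta|\,\PP_n[|Z|r\e^{|\zeta||Z|}]=o_p(\eps)$.
The functions $r1\{T\ge x\}$ form a VC-subgraph class with square integrable envelope, hence a Donsker class~\cite{vw}. This bounds the second supremum.
An extra factor $Z$ or $|Z|$ changes neither argument.

(ii) By Doob's inequality, the oscillation of $N_n^0$ on $[a,b]$ has second moment at most $K(\Lambda_0(b)-\Lambda_0(a))/n$.
By (i), $N_n-N_n^0$ has a density with respect to $\mathrm{d}\Lambda_0$ that is uniformly $o_p(\eps)$.
This gives the two global bounds. It also gives the local bound, with
\[
\xi_n(x)=2\sup_{s\in I}\frac{|N_n^0(s)-N_n^0(x)|}{\eps^2(1+|s-x|/\eps)^{2/3}} .
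\]
Indeed, splitting into dyadic ranges of $1+|s-x|/\eps$ and using $\eps/n=\eps^4$, we get $\E\xi_n(x)^2\le K\sum_{j\ge0}2^j2^{-4j/3}<\infty$.

(iii) The first claim follows from (ii), \eqref{eq:noise} and fact (a).
For the second, note that $\PP(\Delta=1,\,r<n^{-2})\le\Lambda_0(\tau)n^{-2}$.
Hence w.h.p.\ $r_i\ge n^{-2}$ for all uncensored $i$. By Markov's inequality, w.h.p.\ also $r_i\e^{\eta|Z_i|}\le n^2$ for all $i$.
At an event time $x$, the probability weights $\pi_i\propto r_i1\{T_i\ge x\}$ then satisfy $\sum_i\pi_i\e^{\eta|Z_i|}\le n^5$.
Two applications of Jensen's inequality show that w.h.p., at all event times,
\[
\frac{\Phi_n(x)}{\Phi_n(\beta_0,x)}=\sum_i\pi_i\e^{\zeta'Z_i}\ge\exp\big(-5\eta^{-1}|\zeta|\log n\big)\ge\frac12 .
\]
So the increase of $\Lambda_n$ after $M$ is w.h.p.\ at most $2\int_{[M,\Tn]}\mathrm{d}V_n/\Phi_n(\beta_0,\cdot)$.
The mean of this bound is at most $2(\Lambda_0(\tau)-\Lambda_0(M))$. Let $M\uparrow\tau$.

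(iv) This is the argument of Andersen and Gill~\cite{ag}.
The gradient of $\PL$ at $\beta_0$ is the terminal value of a martingale, with second moment at most $n^{-1}\Lambda_0(\tau)\E[r|Z|^2]$.
Minus the Hessian is the integral with respect to $V_n$ of the weighted covariance matrix of the covariates at risk.
It dominates the same integral over $[0,M]$.
By the uniform law of large numbers, the latter converges, uniformly for $\beta$ near $\beta_0$, to a continuous function of $\beta$.
Its value at $\beta_0$ is the integral defining $\Sigma$, restricted to $[0,M]$, and is positive definite for $M$ close to $\tau$.
Taylor's formula and concavity of $\PL$ give the first two claims. If $\Phi(\tau)>0$ we may take $M=\tau$, which gives the last.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lln}]
We first bound the residual. By regularity,
\begin{equation}
\label{eq:drift}
|\lambda_0(u)-h_{x,\lambda_0(x)}(u)|\ge c|u-x|,\qquad u,x\in[0,M].
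\end{equation}
This is clear if $\iota=0$. If $\iota=1$, put $\theta_0(x)=x+1/\lambda_0(x)$, so that $\theta_0'=\gamma/\lambda_0^2\ge c$.
Where it is finite, the left side of~\eqref{eq:drift} equals $\lambda_0(u)h_{x,\lambda_0(x)}(u)|\theta_0(u)-\theta_0(x)|$, and the first two factors are bounded away from zero.

Let $x\in[0,x_1]$ and $x'\in(0,x_1)$ with $|x'-x|\le\eps$, and let $s$ be the knot that Lemma~\ref{lem:marshall} associates with $x'$.
W.h.p., $s\le M$ for all $x'$. Indeed, if $x_1<M<s$, the upper bound in that lemma would be at most $o_p(1)-c(M-x_1)^2$.
With $d=|s-x'|/\eps$, fact (a), Lemma~\ref{lem:basic}(ii) and~\eqref{eq:drift} now give, w.h.p.\ and for all such $x$ and $x'$,
\begin{equation}
\label{eq:ui}
\eps^{-2}\hat R_n(x')\le K\xi_n(x)(2+d)^{2/3}+K(1+d)-cd^2\le K\big(1+\xi_n(x)^{3/2}\big).
\end{equation}

Choose a deterministic $\delta_n=o(\eps)$ such that the two $o_p(\eps)$ terms in the hypothesis are $o_p(\delta_n)$. Put
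\[
Y_n(x)=\frac1{\eps^2\delta_n}\int_{(x,x+\delta_n)\cap(0,x_1)}\hat R_n\dd U_n .
\]
By Fubini's theorem, the quantity of interest equals $\int_{-\delta_n}^{x_1}Y_n(x)\dd x$.
By~\eqref{eq:ui} and the bound on the variation of $U_n$, there are events $\Omega_n$ with $\PP(\Omega_n)\to1$ such that
\begin{equation}
\label{eq:moment}
\sup_{n,x}\E\big[1_{\Omega_n}|Y_n(x)|^{4/3}\big]<\infty .
\end{equation}

Let $x\in(0,x_1)$ be a point at which $U$ is differentiable. Regularity implies (B) and $\PP(C=x)=0$ at this point, so Section~\ref{sec:local} applies with $x_0=x$.
W.h.p., $\hat b>x+\delta_n$. Hence, by Lemma~\ref{lem:switch} and~\eqref{eq:Glocal}, $\hat R_n$ varies by $o_p(\eps^2)$ on $[x,x+\delta_n]$.
It follows that $Y_n(x)=\eps^{-2}\hat R_n(x)U'(x)+o_p(1)$.
By Lemma~\ref{lem:local} and~\eqref{eq:scaling},
\[
Y_n(x)\law Y(x):=-g(x)w(x)U'(x)\underline\XX(0).
\]
At two distinct such points the convergence is joint, with independent limits, by Lemma~\ref{lem:process}.

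Let $[\,\cdot\,]_k$ denote truncation to $[-k,k]$.
By dominated convergence, the mean of $\int[Y_n(x)]_k\dd x$ tends to $\int_0^{x_1}\E[Y(x)]_k\dd x$, and its variance tends to zero.
By~\eqref{eq:moment}, the expected truncation error on $\Omega_n$ is $O(k^{-1/3})$, uniformly in $n$.
Letting $k\to\infty$ gives $\int Y_n\dd x\inprob\int_0^{x_1}\E Y(x)\dd x=\mu\int_0^{x_1}gw\dd U$.
\end{proof}

\end{document}
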